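\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{leftmargin=*,label={\upshape(\alph*)}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ia}{ia}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ra}{\mathrm a}
\newcommand{\re}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title[The index of automorphism groups]
{The index of automorphism groups: a short proof}
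\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11R29, 16H20, 16K20}

\begin{abstract}
Bartel and Lenstra showed that two commensurable modules over an order in a
semisimple algebra have automorphism groups whose sizes, though possibly
infinite, have a well-defined ratio. We give a short, self-contained proof of
their theorem in its full generality. An explicit formula for the ratio takes
the place of their calculus of fractions.
\end{abstract}
\maketitle

\section{Introduction}\noindent
The Cohen--Lenstra heuristics \cite{CL} weight a module by the reciprocal of
the order of its automorphism group. For Arakelov class groups this order can
be infinite. Only the ratios of the weights matter, however, and Bartel and
Lenstra \cite{BL} proved that these ratios can still be defined; the
application to number fields is in \cite{BL2}. The purpose of this paper is
to give a simpler proof of their result, which is Theorem~\ref{thm:main} below.

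The case of group rings is the easiest to state. All modules are left modules,
and $\Q_{>0}$ is the group of positive rationals under multiplication.

\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{thm:QG}
Fix a finite group $G$ and a finitely generated $\Q[G]$-module $V$. Let $\cS$
consist of the finitely generated $\Z[G]$-modules $L$ for which
$\Q\otimes_\Z L\cong V$. Exactly one function
$\ia\colon\cS\times\cS\to\Q_{>0}$ has the following properties:
\begin{enumerate}
\item $\ia(L,M)$ depends only on the isomorphism classes of $L$ and $M$;
\item $\ia(L,N)=\ia(L,M)\ia(M,N)$ for all $L$, $M$, $N\in\cS$;
\item whenever $L$ is a submodule of finite index in $M\in\cS$, with
stabiliser $H\subset\Aut M$ and restriction map $\rho\colon H\to\Aut L$,
$$\ia(L,M)=\frac{(\Aut M:H)\cdot\#\ker\rho}{(\Aut L:\rho H)}.$$
\end{enumerate}
\end{theorem}\noindent
For the general statement we recall the terminology of \cite{BL}.

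\emph{Isogenies.} A group homomorphism $f\colon H\to H'$ is an \emph{isogeny}
if its kernel is finite and its image has finite index. Its \emph{index} is then
$\ii(f)=(H':fH)/\#\ker f$. For homomorphisms of rings or of modules these terms
refer to the additive groups.

\emph{Commensurabilities.} A \emph{commensurability}
$c\colon X\rightleftharpoons Y$ of groups, rings, or modules is a triple
$(W,f,g)$ in which $f\colon W\to X$ and $g\colon W\to Y$ are isogenies of the
relevant kind. We put $\ii(c)=\ii(g)/\ii(f)$.

\emph{Endomorphisms and automorphisms.} To a commensurability of modules
$c=(N,f,g)\colon L\rightleftharpoons M$ one attaches the ring
$$\End c=\{(\lambda,\nu,\mu)\in\End L\times\End N\times\End M:
\lambda f=f\nu,\ \mu g=g\nu\}$$
and its unit group $\Aut c=(\End c)^\times$. The triple formed by $\End c$ and
its projections to $\End L$ and $\End M$ is called $\re(c)$. The triple formed
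by $\Aut c$ and its projections to $\Aut L$ and $\Aut M$ is called $\ra(c)$.

\begin{theorem}[{\cite[Theorem 1.2]{BL}}]\label{thm:main}
Suppose that $Z$ is an infinite commutative domain, with field of fractions
$Q$, and that $Z/mZ$ is finite whenever $m\ne0$. Suppose that $A$ is a
finite-dimensional semisimple $Q$-algebra, and that $R$ is a sub-$Z$-algebra
that spans $A$ over $Q$. For all finitely generated $R$-modules $L$ and $M$
the following hold:
\begin{enumerate}
\item a commensurability of $R$-modules $L\rightleftharpoons M$ exists
precisely when $Q\otimes_ZL\cong Q\otimes_ZM$ as $A$-modules;
\item for each such commensurability $c$, the triples $\re(c)$ and $\ra(c)$
are commensurabilities of rings and of groups, respectively;
\item the numbers $\ii(\re(c))$ and $\ii(\ra(c))$ depend only on $L$ and $M$,
and not on~$c$.
\end{enumerate}
\end{theorem}\noindent
Note that $R$ need not be finitely generated as a $Z$-module, and that $A$
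need not be separable. Both theorems are proved in Section~\ref{sec:proofs}.

The only earlier proof known to us is the one in \cite{BL}. There,
commensurabilities are composed by means of fibre products and taken up to an
equivalence relation, a category of fractions is identified with the category
of finitely generated $A$-modules, and $\re$ and $\ra$ are shown to be
functorial. We need none of these steps, because the index of a single
commensurability can be computed directly. Write $L_Q=Q\otimes_ZL$, and
likewise for maps. Let $\Gamma_L$ be the image of $\Aut L\to\Aut_AL_Q$, and let
$k_L$ be the order of the kernel.

\begin{theorem}\label{thm:formulaintro}
In the situation of Theorem~\ref{thm:main}, let
$c=(N,f,g)\colon L\rightleftharpoons M$ be a commensurability, and put
$\phi=g_Qf_Q^{-1}$. Then
$$\ii(\ra(c))=\frac{k_M}{k_L}\cdot(\Gamma_M:\phi\Gamma_L\phi^{-1}).$$
\end{theorem}\noindent
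This is proved, together with its analogue for $\re(c)$, as
Theorem~\ref{thm:formula}. The last factor is the generalised index of two
commensurable subgroups, which we recall in Section~\ref{sec:index}. For a
torsion-free module $L=M$, a formula of this kind appears in the remark that
closes \cite[\S7]{BL}, after the categorical theory has been built. Our point
is that the general formula has a direct proof, and that it makes that theory
unnecessary.

Sections \ref{sec:rings} and \ref{sec:modules} supply the finiteness
statements. To pass from rings to unit groups we lift a congruence subgroup,
as one classically does to compare the unit groups of two orders. This avoids
the Jacobson radicals and artinian rings of \cite[\S3]{BL}. For modules we
invert isogenies up to a scalar, as one does for abelian varieties; compare the
clearing of denominators in \cite[\S\S6--7]{BL}. This also shows that torsion
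submodules are finite, so we do not have to prove that $R$ is noetherian.

By the formula, changing $c$ multiplies the index by a value of
$\alpha\mapsto(\Gamma_L:\alpha\Gamma_L\alpha^{-1})$, the usual modular
homomorphism of a commensurated subgroup. Section~\ref{sec:characters}
shows that this homomorphism must be trivial.

\begin{theorem}\label{thm:charintro}
Let $B$ be a finite-dimensional semisimple algebra over a field. A homomorphism
$\chi\colon B^\times\to\Q_{>0}$ that is trivial on the central units of $B$ is
trivial.
\end{theorem}\noindent
This is a weak form of \cite[Theorem 1.5]{BL}. The idea of concluding in this
way, and of using Wedderburn's work \cite{Wed} for it, belongs to Bartel and
Lenstra. The weak form needs neither maximal subfields nor the commutator
subgroups of general linear groups, and we prove the part of Wedderburn's
theorem that it uses. The stronger auxiliary results of \cite{BL} are of
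independent interest, and are not reproved here.

Our proofs use no result of \cite{BL}. We take for granted only Gaussian
elimination and the basic theory of semisimple rings \cite[\S\S2--3, 6]{Lam}.

\section{Indices}\label{sec:index}\noindent
This section records two standard facts about groups. The first is also
contained in \cite[Proposition 2.1]{BL}.

\begin{lemma}\label{lem:mult}
If $f\colon H\to H'$ and $g\colon H'\to H''$ are group isogenies, then $gf$ is
an isogeny of index $\ii(g)\ii(f)$.
\end{lemma}
\begin{proof}
Put $K=\ker g$ and $s=\#(K\cap fH)$. Then $\#\ker gf=s\cdot\#\ker f$, and
$$(H'':gfH)=(H'':gH')(H':K\cdot fH)=(H'':gH')(H':fH)\cdot s/\#K.$$
Divide the second number by the first.
\end{proof}

Two subgroups $H$, $H'$ of a group are \emph{commensurable} if some common
subgroup $U$ has finite index in both. In that case we put
$(H:H')=(H:U)/(H':U)$. Replacing $U$ by $H\cap H'$ does not change the ratio,
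so it is independent of $U$. It is preserved by isomorphisms of the ambient
group. If $H'$ is also commensurable with $H''$, then $H\cap H'\cap H''$ has
finite index in all three groups, and taking it for $U$ gives
\begin{equation}\label{eq:chain}
(H:H'')=(H:H')(H':H'').
\end{equation}

\section{Small modules and small rings}\label{sec:rings}\noindent
We now show that, for the rings that will occur, isogenies pass to unit groups.

\begin{notation}
From here on $Z$, $Q$, $A$, $R$ are as in Theorem~\ref{thm:main}. The letters
$m$, $m_1$, $m_2$ always denote \emph{non-zero} elements of $Z$. For a
$Z$-module $X$, the torsion submodule $X_{\tors}$ is the kernel of $X\to X_Q$.
We identify $R_Q$ with $A$.
\end{notation}\noindent
Every finite $Z$-module $X$ is killed by some $m$, since $Z$ is infinite and
so cannot embed in $\End X$.

\begin{definition}
A $Z$-module or $Z$-algebra $X$ is \emph{small} if $X_{\tors}$ is finite and
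$\dim_QX_Q<\infty$.
\end{definition}\noindent
Submodules and finite products of small modules are small, and $R$ is small.
The next lemma is familiar from the proof of the Krull--Akizuki theorem;
compare \cite[Lemma 4.1]{BL}.

\begin{lemma}\label{lem:small}
If $X$ is small, then $X/mX$ is finite for every $m$.
\end{lemma}
\begin{proof}
The functor $X\mapsto X/mX$ is right exact, so the conclusion is preserved by
extensions. Pulling back a complete flag of $X_Q$, we see that $X$ is an
iterated extension of the finite module $X_{\tors}$ and of submodules of $Q$.
We may therefore assume $X\subset Q$.

Put $n=(Z:mZ)$. A non-zero finitely generated submodule of $X$ is isomorphic to
a non-zero ideal $I$ of $Z$. We have $(Z:I)=(mZ:mI)<\infty$, so computing
$(Z:mI)$ in two ways gives $(I:mI)=n$. Hence among any $n+1$ elements of $X$
two are congruent modulo $mX$.
\end{proof}

\begin{lemma}\label{lem:units}
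If a homomorphism $p\colon E\to F$ of small $Z$-algebras is an isogeny, then so
is the induced map $E^\times\to F^\times$.
\end{lemma}
\begin{proof}
The kernel on units lies in the finite set $1+\ker p$. Choose $m$ killing
$E_{\tors}$ and $F/pE$. Then $m^2F\subset p(mE)$, and
$mE\cap\ker p\subset mE\cap E_{\tors}=0$. The kernel of
$F^\times\to(F/m^2F)^\times$ has finite index by Lemma~\ref{lem:small}. If $u$
belongs to it, then $u=p(x)$ and $u^{-1}=p(y)$ with $x$, $y\in1+mE$. Both
$xy-1$ and $yx-1$ lie in $mE\cap\ker p=0$, so $u\in p(E^\times)$.
\end{proof}

\section{Module isogenies}\label{sec:modules}\noindent
In this section we compare maps of $R$-modules with maps of $A$-modules.

\begin{proposition}\label{prop:modules}
Let $L$ and $M$ be finitely generated $R$-modules.
\begin{enumerate}
\item For each $A$-linear map $\phi\colon L_Q\to M_Q$ there are $m$ and
$f\in\Hom(L,M)$ with $f_Q=m\phi$.
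\item If $f\in\Hom(L,M)$ and $f_Q$ is bijective, then there are $m$ and
$f'\in\Hom(M,L)$ with $f'f=m$ and $ff'=m$.
\item Both $L$ and $\End L$ are small.
\item A map $f\in\Hom(L,M)$ is an isogeny if and only if $f_Q$ is bijective.
\item Every $R$-module $N$ that admits an isogeny $f\colon N\to L$ is finitely
generated.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose a surjection $\pi\colon R^n\to M$. Since $A$ is semisimple,
$\pi_Q\colon A^n\to M_Q$ has an $A$-linear section $s$. Since $L$ is finitely
generated, some multiple $ms\phi$ maps the image of $L$ into $R^n$. Let $f$ be
the resulting map $L\to R^n$ followed by $\pi$.

(b) By (a) there is $h\colon M\to L$ with $h_Q=m_1f_Q^{-1}$. The images of
$hf-m_1$ and $fh-m_1$ are finitely generated over $R$ and torsion over $Z$, so
some $m_2$ kills them. Take $f'=m_2h$ and $m=m_1m_2$.

(c) Apply (b) to the quotient map $f\colon L\to L/L_{\tors}$. We obtain
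$mL_{\tors}=f'fL_{\tors}=0$, and hence $L_{\tors}\cap mL=0$. Thus $L_{\tors}$
embeds in $L/mL$. The latter is finitely generated over $R/mR$, which is finite
by Lemma~\ref{lem:small}. Also $L_Q$ is finitely generated over $A$, so $L$ is
small. Evaluation at $n$ generators embeds the $Z$-module $\End L$ in $L^n$, so
it is small too.

(d) The kernel and cokernel of an isogeny $f$ are torsion, so $f_Q$ is
bijective. Conversely, if $f_Q$ is bijective, then $\ker f\subset L_{\tors}$,
and $fL\supset mM$ for some $m$ by (b). Now use (c) and Lemma~\ref{lem:small}.

(e) Choose $m$ killing $L/fN$. The module $mL$ is finitely generated, and both
$fN/mL\subset L/mL$ and $\ker f$ are finite.
\end{proof}

\section{On the characters of semisimple algebras}\label{sec:characters}\noindent
Here we prove Theorem~\ref{thm:charintro}. The following lemma is due to
Wedderburn \cite{Wed}, and the proof is his argument expressed in terms of
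annihilators; compare \cite[\S16]{Lam} and \cite{LL}.

\begin{lemma}\label{lem:wed}
Let $D$ be a finite-dimensional division algebra over a field, and let
$a\in D^\times$. Then some non-empty product of conjugates of $a$ is central
in~$D$.
\end{lemma}
\begin{proof}
Let $D[t]$ be the polynomial ring in a central variable, and make $D$ into a
$D[t]$-module by $(\sum d_it^i)*y=\sum d_iya^i$. A non-zero $z\in D$ is killed by
$t-zaz^{-1}$ and by no non-zero constant. By division with remainder, its
annihilator is therefore $D[t](t-zaz^{-1})$.

Let $y_1,\dots,y_n$ be a basis of $D$ over the field. Put $p_0=1$ and,
recursively,
$$z_j=p_{j-1}*y_j,\qquad
p_j=\begin{cases}(t-z_jaz_j^{-1})\,p_{j-1}&\text{if }z_j\ne0,\\
p_{j-1}&\text{if }z_j=0.\end{cases}$$
A polynomial $qp_{j-1}$ kills $y_j$ if and only if $q$ kills $z_j$. So by
induction $D[t]p_j$ is the annihilator of $\{y_1,\dots,y_j\}$. In particular,
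with $p=p_n$, the annihilator of the module $D$ is $D[t]p$, and $\deg p\ge1$.

For each $d\in D$ the polynomial $dp-pd$ also kills $D$. As $p$ is monic, it has
lower degree than $p$, so it is zero. Hence the constant coefficient of $p$ is
central. Up to sign, that coefficient is a product of $\deg p$ conjugates of~$a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charintro}]
By the Wedderburn--Artin theorem, $B$ is a finite product of matrix rings over
finite-dimensional division algebras. Restricting $\chi$ to each factor, we may
assume $B^\times=\GL(n,D)$. By Gaussian elimination, this group is generated by
the matrices $\delta_i(a)$ and $e_{ij}(x)$ that differ from the identity only by
an entry $a\in D^\times$ in position $(i,i)$, or an entry $x\in D$ in position
$(i,j)$ with $i\ne j$. Since $\Q_{>0}$ is torsion-free, it suffices to show
that $\chi$ sends each of these to an element of finite order.

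Conjugation by $\delta_i(-1)$ inverts $e_{ij}(x)$, in every characteristic, so
$\chi(e_{ij}(x))^2=1$. The scalar matrix $aI$ is the product of the mutually
conjugate matrices $\delta_1(a),\dots,\delta_n(a)$, and by Lemma~\ref{lem:wed}
a product of $r\ge1$ conjugates of $aI$ is central. Hence
$\chi(\delta_i(a))^{nr}=\chi(aI)^r=1$.
\end{proof}

\section{The index formula}\label{sec:formula}\noindent
Throughout this section $c=(N,f,g)\colon L\rightleftharpoons M$ is a
commensurability between finitely generated $R$-modules. By
Proposition~\ref{prop:modules}(e) and (d), the module $N$ is finitely generated,
and $\phi=g_Qf_Q^{-1}\colon L_Q\to M_Q$ is a well-defined isomorphism.

\begin{proposition}\label{prop:comm}
Both $\re(c)$ and $\ra(c)$ are commensurabilities.
\end{proposition}
\begin{proof}
The $Z$-algebras $\End L$, $\End N$, $\End M$ are small, and hence so is
$\End c$. By symmetry and Lemma~\ref{lem:units}, it suffices to show that
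$\End c\to\End L$ is an isogeny. Choose $f'$ and $g'$ as in
Proposition~\ref{prop:modules}(b), scaled so that the same $m$ serves for both.

If $(0,\nu,\mu)\in\End c$, then $m\nu=f'f\nu=0$ and
$m^2\mu=m\mu gg'=g(m\nu)g'=0$. So the kernel is torsion, and therefore finite.
For every $\lambda\in\End L$ we have
$$(m^2\lambda,\ mf'\lambda f,\ gf'\lambda fg')\in\End c.$$
So the image contains $m^2\End L$, which has finite index by
Lemma~\ref{lem:small}.
\end{proof}

\begin{notation}\label{not:G}
We treat the two indices together. Either let $\cG$ stand for $\Aut$ and put
$j(c)=\ii(\ra(c))$, or let $\cG$ stand for the additive group of $\End$ and put
$j(c)=\ii(\re(c))$. Let $\Gamma_L$ be the image of the group homomorphism
$\cG(L)\to\cG(L_Q)$, $\lambda\mapsto\lambda_Q$, and let $k_L$ be the order of
its kernel.
\end{notation}\noindent
The number $k_L$ is finite, because two endomorphisms of $L$ that agree on $L_Q$
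differ by an element of the finite group $\Hom(L,L_{\tors})$. In both cases
conjugation by $\phi$ is a group isomorphism $\cG(L_Q)\to\cG(M_Q)$. We can now
prove Theorem~\ref{thm:formulaintro} and its additive analogue.

\begin{theorem}\label{thm:formula}
The subgroups $\Gamma_M$ and $\phi\Gamma_L\phi^{-1}$ of $\cG(M_Q)$ are
commensurable, and
\begin{equation}\label{eq:formula}
j(c)=\frac{k_M}{k_L}\cdot(\Gamma_M:\phi\Gamma_L\phi^{-1}).
\end{equation}
\end{theorem}
\begin{proof}
Consider the composite maps
$$\cG(c)\xrightarrow{\ p_L\ }\cG(L)\longrightarrow\phi\Gamma_L\phi^{-1},
\qquad
\cG(c)\xrightarrow{\ p_M\ }\cG(M)\longrightarrow\Gamma_M,$$
which send $(\lambda,\nu,\mu)$ to $\phi\lambda_Q\phi^{-1}$ and to $\mu_Q$. By
Proposition~\ref{prop:comm} and Lemma~\ref{lem:mult} they are isogenies, of
indices $\ii(p_L)/k_L$ and $\ii(p_M)/k_M$. As maps into $\cG(M_Q)$ they
coincide, because $\phi\lambda_Q\phi^{-1}=g_Q\nu_Qg_Q^{-1}=\mu_Q$. So they have
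the same finite kernel $K$ and the same image $U$, and $U$ has finite index in
both targets. Thus
$$\frac{\ii(p_L)}{k_L}=\frac{(\phi\Gamma_L\phi^{-1}:U)}{\#K},
\qquad
\frac{\ii(p_M)}{k_M}=\frac{(\Gamma_M:U)}{\#K}.$$
Since $j(c)=\ii(p_M)/\ii(p_L)$, the formula follows on dividing.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}\noindent
We first prove the general theorem, and then specialise it to group rings.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) We saw at the start of Section~\ref{sec:formula} that a commensurability
yields an isomorphism $L_Q\to M_Q$. Conversely, let $\phi\colon L_Q\to M_Q$ be
an isomorphism. By Proposition~\ref{prop:modules}(a) and (d) there is an isogeny
$f\colon L\to M$ with $f_Q=m\phi$, and $(L,\id,f)$ is a commensurability.

(b) This is Proposition~\ref{prop:comm}.

(c) Adopt either reading of Notation~\ref{not:G}, and write $\Gamma=\Gamma_L$.
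The $A$-module $L_Q$ is a finite direct sum of simple modules, so by Schur's
lemma $B=\End_AL_Q$ is a finite-dimensional semisimple $Q$-algebra. Let
$\alpha\in B^\times$. By the proof of (a), some $m\alpha$ comes from a
commensurability $L\rightleftharpoons L$. Since $m$ is central,
Theorem~\ref{thm:formula} shows that $\alpha\Gamma\alpha^{-1}$ is commensurable
with $\Gamma$. We may thus define $\chi(\alpha)=(\Gamma:\alpha\Gamma\alpha^{-1})$.
By \eqref{eq:chain},
$$\chi(\alpha\beta)=(\Gamma:\alpha\Gamma\alpha^{-1})\,
(\alpha\Gamma\alpha^{-1}:\alpha\beta\Gamma\beta^{-1}\alpha^{-1})
=\chi(\alpha)\chi(\beta).$$
Clearly $\chi(\alpha)=1$ if $\alpha$ is central in $B$. By
Theorem~\ref{thm:charintro}, therefore, $\chi$ is trivial.

Now let $c$, $c'\colon L\rightleftharpoons M$ be commensurabilities. Their
associated isomorphisms $L_Q\to M_Q$ can be written as $\phi$ and $\phi\alpha$,
with $\alpha\in B^\times$. By \eqref{eq:formula} and \eqref{eq:chain},
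\[
j(c')/j(c)=(\phi\Gamma\phi^{-1}:\phi\alpha\Gamma\alpha^{-1}\phi^{-1})
=\chi(\alpha)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QG}]
By Maschke's theorem $\Q[G]$ is semisimple, so Theorem~\ref{thm:main} applies
with $Z=\Z$ and $R=\Z[G]$. Put $\ia(L,M)=\ii(\ra(c))$ for any commensurability
$c\colon L\rightleftharpoons M$. Every isomorphism $\phi\colon L_Q\to M_Q$ comes
from a commensurability up to a scalar, so $\ia(L,M)$ equals the right-hand side
of \eqref{eq:formula}, with $\cG=\Aut$, for every such $\phi$. Property (a) is
now clear, and (b) follows from \eqref{eq:chain}. For (c), take
$c=(L,\id,\iota)$ with $\iota\colon L\to M$ the inclusion. Then $\Aut c\cong H$,
and the two projections are $\rho$ and the inclusion $H\to\Aut M$.

For uniqueness, let $L$, $M\in\cS$. Choose an isogeny $f\colon L\to M$, and $m$
killing $L_{\tors}$. Then $mL$ is torsion-free, so it is isomorphic to $f(mL)$.
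These two modules have finite index in $L$ and in $M$, respectively. Properties
(a) and (b) force $\ia(L,M)=\ia(f(mL),M)/\ia(mL,L)$, and (c) prescribes the
numerator and the denominator.
\end{proof}

\begin{example}
Let $G$ be trivial, and let $L=\Z^n\oplus L_0$ and $M=\Z^n\oplus M_0$ with $L_0$
and $M_0$ finite. For $\cG=\Aut$ we have $\Gamma_L=\Gamma_M=\GL(n,\Z)$ and
$k_L=\#\Hom(\Z^n,L_0)\cdot\#\Aut L_0$. Taking $\phi=\id$ in \eqref{eq:formula},
we recover the value
$$\ia(L,M)=\frac{(\#M_0)^n\cdot\#\Aut M_0}{(\#L_0)^n\cdot\#\Aut L_0}$$
found in \cite[\S8]{BL}.
\end{example}

\end{document}
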